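\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\kap}{\mathsf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\eqdef}{\coloneqq}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A Whitney embedding theorem for multidimensional scaling}
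\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether classical multidimensional scaling (MDS), applied to non-Euclidean distances, recovers the space from which the data are drawn. We prove that on every closed Riemannian manifold of dimension $d$ the first $2d+1$ MDS coordinates form a bi-Lipschitz embedding of class $C^{1,1}$, for an open and dense set of smooth sampling densities. Any bounded density with full support acquires this property almost surely after an arbitrarily small random reweighting. The number $2d+1$ is optimal for every $d\ge2$. The embedding is inherited by large finite samples: for $n$ independent points the empirical MDS map converges in the Lipschitz norm at the rate $n^{-1/2}$. For an arbitrary compact metric measure space of finite box dimension we show that the infinite MDS map is a homeomorphism onto its image for almost every reweighting.
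\end{abstract}

\maketitle

\section{Introduction}

Suppose that points $x_1,\dots,x_n$ are drawn from a measure $\mu$ on a metric space $(X,\dist)$, and that only their mutual distances are observed. Classical \emph{multidimensional scaling} (MDS) turns these data into points of $\R^m$. It centers the matrix $(-\frac12\dist^2(x_i,x_k))$ and takes as coordinates the suitably scaled eigenvectors of its $m$ largest positive eigenvalues. For data from $\R^m$ this reproduces the configuration. The method is however routinely applied to geodesic distances on curved spaces, notably as the last step of Isomap \cite{TSL}. One would then like to know whether the resulting picture has at least the topology of $X$.

The limit $n\to\infty$ is described by an integral operator with kernel $-\frac12\dist^2$, see \cite{ABK,KST,LM}. Its first $m$ positive eigenvalues give a map $M^m\colon X\to\R^m$, and all of them together give the \emph{infinite MDS} map $M\colon X\to\R^\infty$. For round spheres and their products $M$ is a snowflake embedding into $\ell^2$ \cite{KST,LM,MS}, whereas for projective spaces of odd dimension $d\ge 3$ the operator is not even trace class \cite{MS}. For general spaces, Kroshnin, Stepanov and Trevisan \cite{KST} proved that $M$ separates almost all pairs of points, assuming the trace class property and a Lebesgue differentiation property. They obtained injectivity under a further hypothesis of uniform convergence of the eigenfunction expansion. They asked whether $M$ is a homeomorphism onto its image for a large class of spaces, how fast the MDS maps of random samples converge, and what follows for Isomap.

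The first question is delicate because MDS discards the negative part of the spectrum. If eigenvalues of both signs are kept, as in the distance kernel embedding of Maria, Oudot and Solomon \cite{MOS}, injectivity of the infinite map follows from completeness of the eigenfunctions. Even there, finitely many coordinates are shown to give only a coarsely injective map.

\subsection{Our contribution}

We answer the first question for generic sampling measures, and show that on a manifold the least conceivable number of coordinates is already enough. The metric is arbitrary and is never perturbed. Only the measure $\mu$, assumed to have full support, is replaced by $e^f\mu$, where $f$ is a random function which may be as small as we wish.
\begin{enumerate}[i)]
\item On every closed Riemannian manifold of dimension $d$, for every $\mu$ with bounded density and almost every $f$, the map $M^{2d+1}$ is a $C^{1,1}$ embedding, hence bi-Lipschitz, and $M^{2d}$ is an immersion (Theorem~\ref{th:whitney}). The measures for which $M^{2d+1}$ is bi-Lipschitz contain a set which is open and dense, both among smooth positive densities and among all probability measures (Corollary~\ref{cor:open}).
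\item For every $d\ge2$ the number $2d+1$ cannot be lowered (Proposition~\ref{prop:sharp}), and without genericity no number depending only on $d$ suffices (Proposition~\ref{prop:torus}).
\item On every compact metric space of finite upper box dimension, for almost every $f$, the infinite MDS map is a homeomorphism onto its image (Theorem~\ref{th:general}). No summability of the eigenvalues is assumed.
\item In the setting of i), the MDS map of $n$ independent points converges in the Lipschitz norm at the optimal rate $n^{-1/2}$. Outside an event of exponentially small probability it is therefore bi-Lipschitz with constants independent of $n$ (Theorem~\ref{th:sample}). For Isomap the same distance bounds hold up to an additive error of the order of the error in the graph distances (Corollary~\ref{cor:isomap}).
\end{enumerate}

The number $2d+1$ is that of Whitney's theorem on generic smooth maps. Our result is closer in spirit to Takens' theorem \cite{Takens} and its probabilistic form \cite{SYC}, since one scalar function has to put $2d+1$ coordinates in general position. For Laplace eigenfunctions, embedding theorems with a number of coordinates depending on the geometry are proved in \cite{Bates,Portegies}, and generic properties under variation of the metric are studied in \cite{Uhlenbeck,ADLT}. MDS eigenfunctions satisfy no comparable elliptic equation, so unique continuation is not at our disposal.

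We use instead the cut locus. The main point is that the $m$ equations $M^m(x)=M^m(y)$ impose $m$ conditions on $f$. If they imposed fewer, a linear relation among their differentials would persist along a submanifold of weights. We differentiate this relation twice, following the singularity of $\dist^2$ from a point to a cut point and back. The effect is to divide the $j$th term of the relation by the square of the $j$th eigenvalue. Iterating, we separate the terms by a Vandermonde determinant and reach a contradiction.

\subsection{Further problems}
The following questions are not settled here.
\begin{enumerate}
\item Our theorems concern generic measures. We do not decide whether the infinite MDS map of every closed manifold is injective for the Riemannian volume itself, nor whether $M^{2d+1}$ is an embedding for the volume of a generic metric.
\item We give no estimate of the bi-Lipschitz constant. By Proposition~\ref{prop:torus} it may deteriorate as $f\to0$, and it would be useful to know how fast.
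\item The proof of Theorem~\ref{th:whitney} needs cut points. Is a finite number of coordinates enough in the generality of Theorem~\ref{th:general}?
\end{enumerate}

\subsection{Structure of the paper}
Section~\ref{sec:notation} fixes the notation and the meaning of ``almost every $f$''. Section~\ref{sec:mds} collects basic properties of MDS. Section~\ref{sec:inject} contains two transversality lemmas and the theorem on metric spaces, and Section~\ref{sec:whitney} the embedding theorem for manifolds. Finite samples are treated in Section~\ref{sec:stability} and the examples in Section~\ref{sec:examples}. An estimate on minimizing geodesics is deferred to Appendix~\ref{sec:app}.

\section{Notation and preliminaries}\label{sec:notation}

Throughout, $(X,\dist)$ is a compact metric space with more than one point. Measures are finite and Borel, and are positive and nonzero unless called signed. The Kantorovich distance of order one is denoted by $W_1$. The norms of the H\"older and Lipschitz spaces $C^{1/2}(X)$ and $\Lip(X)$ include the supremum norm, and $\R^\infty$ carries the product topology. For a signed measure $\sigma$ we put
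\[
\kap(x,y)\eqdef-\tfrac12\dist^2(x,y),\qquad (K\sigma)(x)\eqdef\int_X\kap(x,y)\,d\sigma(y).
\]
Analytic means real analytic between Banach spaces. We use the standard perturbation theory of isolated eigenvalues by Riesz projections \cite{Kato}.

By a \emph{closed manifold} we mean a smooth compact connected Riemannian manifold without boundary, of dimension $d\ge1$, with its geodesic distance. We view it as isometrically embedded in a Euclidean space, only in order to subtract tangent vectors at different points. A measure $\mu$ on it is \emph{admissible} if $\supp\mu=X$ and $\mu\le C\vol$ for some $C$. Set
\[
\Xi(x,y)\eqdef\{\xi\in T_xX:\ \exp_x\xi=y,\ |\xi|=\dist(x,y)\},
\]
and fix a Borel selection $\xi(x,y)\in\Xi(x,y)$. The following facts are classical. The cut locus $\Cut(x)$ is closed and has zero volume. If $y\notin\Cut(x)$, then $\kap$ is smooth near $(x,y)$ and $\nabla_x\kap=\xi$ there. In local coordinates $\kap$ is semiconvex on $X\times X$, and for each minimizing geodesic from $x$ to $y$ the corresponding pair in $\Xi(x,y)\times\Xi(y,x)$ is a subgradient of $\kap$ at $(x,y)$, see \cite[appendix~B]{FF}. The function $\kap(\cdot,y)$ is differentiable at $x$ if and only if $\Xi(x,y)$ is a singleton.

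Fix any sequence $(\varphi_i)_{i\ge1}$ with dense linear span in $C(X)$, consisting of smooth functions if $X$ is a closed manifold. We call a subset of $C(X)$ \emph{negligible} if it is covered by countably many Borel sets $N$ with the following property: there is a finite set of indices $I$, depending on $N$, such that
\[
\Big\{t\in\R^I:\ f+\sum_{i\in I}t_i\varphi_i\in N\Big\}\quad\text{is Lebesgue null for every }f\in C(X).
\]
A property holds for \emph{almost every} $f$ if it holds outside a negligible set. This is a form of prevalence \cite{HSY}. By Fubini's theorem such a property holds almost surely for
\begin{equation}\label{eq:random}
f=f_0+\sum_i\zeta_i\varphi_i ,
\end{equation}
whenever $f_0\in C(X)$ and the $\zeta_i$ are independent random variables with absolutely continuous laws for which the series converges uniformly. On a closed manifold we may take the $\zeta_i$ uniform on very short intervals, so the property holds on a dense subset of $C^\infty(X)$.

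\section{Multidimensional scaling}\label{sec:mds}

\subsection{MDS of a measure}
For a measure $\mu$ on $X$ define, as in \cite{ABK,KST,LM},
\[
P_\mu v\eqdef v-\fint_Xv\,d\mu,\qquad T_\mu v\eqdef P_\mu K\big((P_\mu v)\mu\big).
\]
The operator $T_\mu$ is compact and self-adjoint on $L^2(\mu)$. The formula defines $T_\mu v$ at every point of $X$ and gives a bounded map $L^2(\mu)\to\Lip(X)$. Hence $T_\mu$ is also compact on $C(X)$, $C^{1/2}(X)$ and $\Lip(X)$, with the same nonzero eigenvalues and the same algebraic multiplicities. A normalized eigenfunction $u$ with eigenvalue $\lambda\ne0$ is a Lipschitz solution of
\begin{equation}\label{eq:eig}
\lambda u=K(u\mu)+c\ \text{ on }X,\qquad\int u\,d\mu=0,\qquad\int u^2\,d\mu=1,
\end{equation}
where $c$ is a constant. Let $\lambda_1\ge\lambda_2\ge\dots>0$ be the positive eigenvalues and $u_j$ corresponding orthonormal eigenfunctions. The MDS maps are
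\[
M_\mu^m\eqdef\big(\sqrt{\lambda_j}\,u_j\big)_{j\le m},\qquad M_\mu\eqdef\big(\sqrt{\lambda_j}\,u_j\big)_{j\ge1},
\]
completed by zeros if there are too few positive eigenvalues. They do not change when $\mu$ is multiplied by a constant. When the eigenvalues are simple, they are unique up to the signs of the coordinates.

For $\mu_n=\frac1n\sum_i\delta_{x_i}$ the centered matrix $(\kap(x_i,x_k))$ has eigenvalues $n\lambda_j$ with unit eigenvectors $(n^{-1/2}u_j(x_i))_i$. Thus the points $M^m_{\mu_n}(x_i)$ are exactly the output of classical MDS.

\begin{lemma}\label{lm:weak}
If measures $\mu_n$ converge weakly to a measure $\mu$, then $T_{\mu_n}\to T_\mu$ in the operator norm of $C^{1/2}(X)$.
\end{lemma}

\begin{proof}
The functions $v$ and $\kap(x,\cdot)v$, with $x\in X$ and $\norm{v}_{C^{1/2}}\le1$, form a precompact subset of $C(X)$. Hence $P_{\mu_n}\to P_\mu$ in norm, and $\norm{K(v(\mu_n-\mu))}_\infty\to0$ uniformly in such $v$. The Lipschitz norms of $K(v(\mu_n-\mu))$ are uniformly bounded, so interpolation gives the claim.
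\end{proof}

\subsection{Dependence on the weight}
Fix $\mu$ with $\supp\mu=X$ and write $\mu_f\eqdef e^f\mu$ for $f\in C(X)$. The operator $T_{\mu_f}$ on $C(X)$ is analytic in $f$. So are, locally, its simple eigenvalues and their normalized eigenfunctions, and by \eqref{eq:eig} the latter are analytic with values in $\Lip(X)$. We call an open ball $\cO\subset C(X)$ \emph{$m$-simple} if the first $m$ positive eigenvalues exist and are simple on $\cO$, and $u_1,\dots,u_m$ have been chosen analytic on $\cO$. Countably many such balls cover the set where these eigenvalues are simple.

Suppose that a solution $(\lambda,u,c)$ of \eqref{eq:eig} for $\mu_f$ varies differentiably while $f$ moves with velocity $h$. Denoting derivatives by primes, we get
\begin{equation}\label{eq:deig}
\begin{gathered}
\lambda u'+\lambda'u=K\big((u'+hu)\mu_f\big)+c',\\
\int(u'+hu)\,d\mu_f=0,\qquad\int u(u'+hu)\,d\mu_f=\frac12\int hu^2\,d\mu_f.
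\end{gathered}
\end{equation}
Integrating the first equation against any eigenfunction $\tilde u$ with the same eigenvalue gives
\begin{equation}\label{eq:dlambda}
\lambda'\int u\tilde u\,d\mu_f=\lambda\int hu\tilde u\,d\mu_f,\qquad\text{in particular}\qquad\lambda'=\lambda\int hu^2\,d\mu_f .
\end{equation}

\subsection{Basic properties on closed manifolds}
Let now $X$ be a closed manifold and $\mu$ admissible. Put
\[
\omega_r(x,y)\eqdef\diam\bigcup\big\{\Xi(x',y'):\ \dist(x,x')\le r,\ \dist(y,y')\le r\big\}.
\]
This function is bounded and upper semicontinuous, and Lemma~\ref{lm:osc} gives
\begin{equation}\label{eq:osc}
\int_X\omega_r(x,y)\,d\mu(y)\le Cr\qquad\text{for all }x\in X,\ r>0.
\end{equation}

\begin{lemma}\label{lm:reg}
The map $\psi\mapsto K(\psi\mu)$ is bounded from $L^2(\mu)$ to $C^1(X)$ and from $L^\infty(\mu)$ to $C^{1,1}(X)$, and
\[
\nabla K(\psi\mu)(x)=\int\xi(x,y)\psi(y)\,d\mu(y).
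\]
On an $m$-simple ball, $u_1,\dots,u_m$ are analytic with values in $C^{1,1}(X)$.
\end{lemma}

\begin{proof}
For each $x$, the function $\kap(\cdot,y)$ is smooth near $x$ for $\mu$-a.e.\ $y$, and it is Lipschitz uniformly in $y$. Dominated convergence gives the formula and the continuity of the gradient. For bounded $\psi$ the gradient is Lipschitz by \eqref{eq:osc}. The last claim follows from \eqref{eq:eig}.
\end{proof}

\begin{lemma}\label{lm:partner}
For every $q\in X$ there is $p\in X$ such that $\Xi(q,p)$ has at least two elements. In particular, $\kap(p,\cdot)$ is not differentiable at $q$.
\end{lemma}

\begin{proof}
Let $p$ be a point farthest from $q$. If the minimizing geodesic between them were unique, then $\kap(\cdot,q)$ would be differentiable at its minimum point $p$, with gradient $\xi(p,q)\neq0$.
\end{proof}

The next statement was known for products of spheres and projective spaces with their volume \cite{MS}. It shows that the bi-Lipschitz criterion in \cite[remark~4.7]{KST}, which requires finitely many positive eigenvalues, never applies in our setting.

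\begin{proposition}\label{prop:infinite}
The operator $T_\mu$ has infinitely many positive eigenvalues.
\end{proposition}

\begin{proof}
Otherwise consider, on signed measures of total mass zero, the bilinear form
\[
Q(\sigma,\tilde\sigma)\eqdef\sum_j\lambda_j\int u_j\,d\sigma\int u_j\,d\tilde\sigma-\int K\tilde\sigma\,d\sigma .
\]
One has $Q(\sigma,\sigma)\ge0$ when $\sigma$ has a density in $L^2(\mu)$, hence for all $\sigma$ by weak approximation. Take $q,p$ and distinct $\xi_1,\xi_2\in\Xi(q,p)$. Let $\theta$ be the unit vector in the direction of $\xi_1-\xi_2$, and set
\[
\sigma_t\eqdef t^{-1}\big(\delta_{\exp_q(t\theta)}+\delta_{\exp_q(-t\theta)}-2\delta_q\big).
\]
As $t\downarrow0$, we have $\int v\,d\sigma_t\to0$ for every $v$ differentiable at $q$. For small $t$ the three points lie on a minimizing geodesic, which gives $\int K\sigma_t\,d\sigma_t=0$. Thus $Q(\sigma_t,\sigma_t)\to0$, and $Q(\sigma_t,\delta_p-\delta_q)\to0$ by the Cauchy--Schwarz inequality. It follows that $\int\kap(p,\cdot)\,d\sigma_t\to0$. But $\xi_1,\xi_2$ are subgradients of $\kap(p,\cdot)$ at $q$, so the lower limit of this integral is at least $|\xi_1-\xi_2|>0$.
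\end{proof}

\section{Injectivity for almost every weight}\label{sec:inject}

\subsection{Two transversality lemmas}
The equations we have to study may have dependent differentials. We therefore adjoin to them their Jacobian minors, an idea which goes back to Boardman's Jacobian extensions \cite{Boardman}.

Let $\partial_i$ denote the derivative in the direction $\varphi_i$ of a function on $C(X)$. Let $F=(F_j)$ be a finite or countable family of real analytic functions, each defined near $f_0\in C(X)$. Denote by $\cR(F)$ the ring of polynomials with integer coefficients in the $F_j$ and their iterated derivatives $\partial_{k_1}\cdots\partial_{k_n}F_j$. A \emph{regular system of size $r$ for $F$ at $f_0$} consists of $R_1,\dots,R_r\in\cR(F)$ and indices $i_1,\dots,i_r$ such that
\[
R_1(f_0)=\dots=R_r(f_0)=0,\qquad\det\big(\partial_{i_b}R_a(f_0)\big)_{a,b\le r}\ne0 .
\]
The empty system is regular. Near $f_0$ the equations $R_a=0$ define an analytic submanifold $Y$ of codimension $r$.

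\begin{lemma}\label{lm:alt}
Suppose that $F_j(f_0)=0$ for all $j$, and that $F$ has no regular system of size $m$ at $f_0$. Then it has a regular system of some size $r<m$ such that each $F_j$ vanishes on a neighborhood of $f_0$ in the corresponding submanifold $Y$.
\end{lemma}

\begin{proof}
Take a regular system of the largest size $r<m$, and let $\Delta\eqdef\det(\partial_{i_b}R_a)$. For $R\in\cR(F)$ let $V_iR\in\cR(F)$ be the Jacobian determinant of $(R_1,\dots,R_r,R)$ with respect to $(\partial_{i_1},\dots,\partial_{i_r},\partial_i)$. Then $V_i$ is an analytic vector field, equal to $\Delta\partial_i$ plus a combination of the $\partial_{i_b}$. It is tangent to $Y$, since $V_iR_a=0$. There is no regular system of size $r+1$, so $R(f_0)=0$ implies $V_iR(f_0)=0$. By induction,
\begin{equation}\label{eq:flat}
V_{k_1}\cdots V_{k_n}F_j(f_0)=0\qquad\text{for all }n,\ k_1,\dots,k_n,\ j.
\end{equation}
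Let $E_L$ be the span of $\varphi_1,\dots,\varphi_L$, with $L\ge i_1,\dots,i_r$. Near $f_0$ the fields $V_1,\dots,V_L$ span the tangent spaces of the finite-dimensional analytic manifold $Y\cap(f_0+E_L)$. By \eqref{eq:flat}, $F_j$ vanishes on this manifold near $f_0$.

The implicit function theorem gives analytic functions $t_b$, defined near $0\in C(X)$, such that
\[
\pi(h)\eqdef f_0+h+\sum_bt_b(h)\varphi_{i_b}\in Y,
\]
with $\pi(h)=f_0+h$ if $f_0+h\in Y$. The function $F_j\circ\pi$ is analytic on a ball around $0$. It vanishes near $0$ in each $E_L$, hence on the whole intersection of the ball with $E_L$. By density it vanishes identically.
\end{proof}

\begin{lemma}\label{lm:null}
Let $\cO\subset C(X)$ be open, let $Z$ be a compact metric space of zero $m$-dimensional Hausdorff measure, and let $F_1,\dots,F_L\colon\cO\to\Lip(Z)$ be analytic. Then for almost every $f\in\cO$ there is no $z\in Z$ for which the family $(F_j(\cdot)(z))_j$ has a regular system of size $m$ at $f$.

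Moreover, the zero set of an analytic function on a ball of $C(X)$ is negligible, unless the function vanishes identically.
\end{lemma}

\begin{proof}
There are countably many choices of polynomials and indices, so we fix one. It gives an analytic map from $\cO$ to $\Lip(Z)^m$, which we write as $R(f,z)$. Let $N$ be the set of $f$ such that $R(f,z)=0$ and $\det(\partial_{i_b}R_a(f,z))\ne0$ for some $z$. Since $Z$ is compact, $N$ is an $F_\sigma$ set.

Fix $f$ and write $R(t,z)$ for $R(f+\sum_bt_b\varphi_{i_b},z)$, $t\in\R^m$. Near a zero with nonzero determinant one has $|R(t,z)-R(\tilde t,z)|\ge c|t-\tilde t|$. Any two zeros $(t,z)$ and $(\tilde t,\tilde z)$ in this neighborhood therefore satisfy $|t-\tilde t|\le C\dist_Z(z,\tilde z)$. Their projections to $\R^m$ form a Lipschitz image of a subset of $Z$, which is Lebesgue null. Countably many such neighborhoods cover all zeros with nonzero determinant, so $N$ is negligible.

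For the last claim take $m=L=1$ and $Z$ a point, and use Lemma~\ref{lm:alt}.
\end{proof}

\subsection{Infinite MDS of a metric measure space}
Here $X$ is a compact metric space and $\supp\mu=X$. We begin with the familiar splitting argument for multiple eigenvalues (compare \cite{Uhlenbeck}).

\begin{proposition}\label{prop:simple}
For almost every $f$, all positive eigenvalues of $T_{\mu_f}$ are simple.
\end{proposition}

\begin{proof}
Consider a ball of $C(X)$ on which a given $\kappa>0$ is never an eigenvalue. The monic polynomial whose roots are the eigenvalues larger than $\kappa$ has analytic coefficients there. Choose $f_1$ in the ball with the largest number of distinct roots. Near $f_1$ no root splits, so each root and its eigenprojection are analytic, and \eqref{eq:dlambda} applies to every eigenfunction $u$ at $f_1$ and every $h$. It shows that $u\tilde u=0$ whenever $u,\tilde u$ are orthogonal and lie in the same eigenspace. For an orthonormal pair we would also get $(u+\tilde u)(u-\tilde u)=0$, and so $u=\tilde u=0$, which is absurd.

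Thus the discriminant is nonzero at $f_1$, and its zero set is negligible by Lemma~\ref{lm:null}. For each $n$, countably many such balls with $\kappa<1/n$ cover $C(X)$.
\end{proof}

\begin{theorem}\label{th:general}
Suppose that $X\times X$ has finite Hausdorff dimension, as is the case when $X$ has finite upper box dimension. Then for almost every $f$ the map $M_{\mu_f}\colon X\to\R^\infty$ is a homeomorphism onto its image.
\end{theorem}

\begin{proof}
Fix an integer $m$ larger than the dimension of $X\times X$. For every $L$, apply Lemma~\ref{lm:null} with $Z=X\times X$ and $F_j=u_j(x)-u_j(y)$ on a countable cover by $L$-simple balls. A regular system involves only finitely many $F_j$. Together with Proposition~\ref{prop:simple}, this shows that for almost every $f_0$ all positive eigenvalues are simple, and for no pair $(x,y)$ does the family $(F_j)_j$ have a regular system of size $m$ at $f_0$.

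Fix such an $f_0$. The map $M_{\mu_{f_0}}$ is continuous and $X$ is compact, so it suffices to prove injectivity. Suppose that $F_j(f_0)=0$ for all $j$, with $x\ne y$, and take $R_a$, $i_b$ and $Y$ from Lemma~\ref{lm:alt}. We shall move along $Y$ towards a measure with atoms at $x$ and $y$.

The formula for $T_{\rho\mu}$ defines an operator on $C(X)$ which is analytic in $\rho$ on a neighborhood of $\rho_0\eqdef e^{f_0}$ in $L^1(\mu)$; positivity of $\rho$ is not needed for this. In the variable $\rho$, the operator $\partial_i$ is the derivative along the bounded linear vector field $\rho\mapsto\varphi_i\rho$. Hence $R_1,\dots,R_r$ extend analytically to a neighborhood of $\rho_0$ in $L^1(\mu)$. By the implicit function theorem there are $\varepsilon>0$ and bounded analytic functions $t_b(\eta)$, defined for $\norm{\eta}_{L^1(\mu)}<3\varepsilon$, such that $t_b(0)=0$, $|\sum_bt_b(\eta)\varphi_{i_b}|\le\frac12$, and all $R_a$ vanish at
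\[
\rho(\eta)\eqdef\eta+\rho_0\Big(1+\sum_bt_b(\eta)\varphi_{i_b}\Big).
\]

Let $\eta\ge0$ be continuous with $\int\eta\,d\mu=2\varepsilon$. Then $f_s\eqdef\log\rho(s\eta)$, $s\in[0,1]$, is an analytic curve in $C(X)$ which starts at $f_0$ and lies in $Y$ for small $s$. After conjugation by $e^{f_s/2}$, the operators $T_{\mu_{f_s}}$ form an analytic family of compact self-adjoint operators on $L^2(\mu)$. By Rellich's theorem \cite[chapter~VII, \S3]{Kato}, near each nonzero eigenvalue the eigenvalues and orthonormal eigenfunctions split into branches analytic in $s$. By \eqref{eq:dlambda} each branch satisfies $|\lambda'|\le C|\lambda|$, so it never reaches zero and continues over all of $[0,1]$. Consequently, the eigenspaces with positive eigenvalues at $s=1$ are spanned by the analytic continuations of the $u_j$. Along each continuation $u_j(x)-u_j(y)$ is analytic, by \eqref{eq:eig}, and vanishes for small $s$. Thus every eigenfunction of $T_{\rho(\eta)\mu}$ with positive eigenvalue takes equal values at $x$ and $y$.

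Choose such functions $\eta_n$ with $\eta_n\mu\to\varepsilon(\delta_x+\delta_y)$ weakly. Along a subsequence, $\rho(\eta_n)\mu$ converges weakly to a measure $\mu_\infty\ge\varepsilon(\delta_x+\delta_y)$. By Lemma~\ref{lm:weak} the Riesz projections converge, so every eigenfunction of $T_{\mu_\infty}$ with positive eigenvalue also takes equal values at $x$ and $y$. Write $\delta_x-\delta_y=\psi\mu_\infty$ with $\psi\in L^2(\mu_\infty)$. Then $\psi$ is orthogonal to all these eigenfunctions, whereas
\[
(T_{\mu_\infty}\psi,\psi)_{L^2(\mu_\infty)}=\dist^2(x,y)>0 .
\]
This contradicts the spectral theorem.
\end{proof}

\section{Embedding of closed manifolds}\label{sec:whitney}

In this section $X$ is a closed manifold and $\mu$ is admissible. We test eigenfunctions against functionals $\nu$ of two kinds, and associate a function $g$ with each.
\begin{itemize}
\item If $\nu$ is a signed measure of total mass zero, then $g\eqdef K\nu$.
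\item If $\nu(v)=\theta\cdot\nabla v(x)$ for a unit vector $\theta\in T_xX$, then $g(z)\eqdef\theta\cdot\xi(x,z)$ for $z\notin\Cut(x)$. At a point of $\Cut(x)$ we let $g$ be the upper limit of these values.
\end{itemize}
In both cases $g$ is a bounded Borel function, $\nu$ vanishes on constants, and
\begin{equation}\label{eq:nu}
\nu\big(K(\psi\mu)\big)=\int g\psi\,d\mu\qquad\text{for }\psi\in L^2(\mu).
\end{equation}
If the differential of a function $\Phi$ at $f\in C(X)$ has the form $h\mapsto\int he\,d\mu_f$, we write $D\Phi(f)=e$. For instance, $D\lambda_j=\lambda_ju_j^2$ by \eqref{eq:dlambda}.

\subsection{First variation}
Fix an $m$-simple ball $\cO$ and put $F_j(f)\eqdef\nu(u_j)$ for $j\le m$. In this subsection we fix $j$ and omit it from the notation. Consider on $L^2(\mu)\times\R^2$ the operator
\[
\cL_f(v,c_1,c_2)\eqdef\Big(\lambda v-K(v\mu_f)-c_1+c_2u,\ \int v\,d\mu_f,\ \int vu\,d\mu_f\Big).
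\]
It is analytic in $f$ and Fredholm of index zero. If $\cL_f(v,c_1,c_2)=0$, integration of the first component against $u$ gives $c_2=0$. Then $T_{\mu_f}v=\lambda v$ and $v\perp u$, so $v=0$ and $c_1=0$. Thus $\cL_f$ is invertible, and we define $w$ by $\cL_f(w,c_1,c_2)=(\lambda g,0,0)$. Integration against $u$, together with \eqref{eq:nu} and \eqref{eq:eig}, now gives $c_2=\lambda^2F$. Hence
\begin{equation}\label{eq:w}
\lambda w=\lambda g+K(w\mu_f)+c_1-\lambda^2Fu,\qquad\int w\,d\mu_f=\int wu\,d\mu_f=0 .
\end{equation}
We use this formula to define $w$ at every point of $X$. By Lemma~\ref{lm:reg}, $w-g$ is an analytic function of $f$ with values in $C^1(X)$.

\begin{lemma}\label{lm:dF}
One has $DF=\lambda^{-1}uw-\frac12Fu^2$.
\end{lemma}

\begin{proof}
All integrals below are with respect to $\mu_f$. Applying $\nu$ to \eqref{eq:deig} gives $\lambda F'+\lambda'F=\int g(u'+hu)$. Expressing $g$ from \eqref{eq:w} and using \eqref{eq:deig} again, we find
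\begin{align*}
\lambda\int g(u'+hu)&=\lambda\int w(u'+hu)-\int w\,K\big((u'+hu)\mu_f\big)+\frac{\lambda^2F}2\int hu^2\\
&=\lambda\int huw+\frac{\lambda^2F}2\int hu^2 .
\end{align*}
It remains to substitute $\lambda'=\lambda\int hu^2$.
\end{proof}

The next lemma is our substitute for unique continuation. It relies on the centering in the definition of MDS.

\begin{lemma}\label{lm:nodal}
For almost every $f\in\cO$ the set $\{u\ne0\}$ is dense in $X$.
\end{lemma}

\begin{proof}
Let $A\ne X$ be the closed set of points at which $u$ vanishes for all $f\in\cO$. It suffices to show that $A$ has empty interior. Indeed, we may then apply the last claim of Lemma~\ref{lm:null} to $f\mapsto u(p)$, for $p$ in a countable dense subset of $X\setminus A$.

If $\nu$ is a signed measure of mass zero concentrated on $A$, then $F\equiv0$ on $\cO$, so $uw=0$ for all $f$ by Lemma~\ref{lm:dF}. For $q\notin A$ the analytic function $f\mapsto u(q)$ is not identically zero, and therefore $w(q)=0$ for all $f\in\cO$.

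Fix $f$, and let $H$ be the space of $\psi\in L^2(\mu)$ which vanish outside $A$ and satisfy $\int\psi\,d\mu_f=0$. For $\psi\in H$ take $\nu=\psi\mu_f$. Then $w\in H$, and \eqref{eq:w} reads
\[
T_{\mu_f}(\psi+\lambda^{-1}w)=w .
\]
The map $\psi\mapsto\psi+\lambda^{-1}w$ is a compact perturbation of the identity on $H$. It is injective by the last formula, hence surjective. It follows that $T_{\mu_f}\tilde\psi$ vanishes outside $A$ for every $\tilde\psi\in H$.

Now fix $q\notin A$ and a signed measure $\sigma$ of mass zero, concentrated on $A$, with density in $L^2(\mu)$. We have shown that
\[
\int\big(K\sigma-K\sigma(q)\big)e^f\,d\mu=0\qquad\text{for all }f\in\cO.
\]
Differentiating in $f$, we see that $K\sigma$ is constant. If $A$ had two distinct interior points $p,\tilde p$, we could let $\sigma\to\delta_p-\delta_{\tilde p}$ weakly, and $\kap(p,\cdot)-\kap(\tilde p,\cdot)$ would be constant. But this function is positive at $p$ and negative at $\tilde p$.
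\end{proof}

\subsection{Second variation and the cut locus}
From now on, either $\nu=\delta_x-\delta_y$ with $x\ne y$, or $\nu$ is a derivative at $x$, in which case we set $y\eqdef x$. The set
\[
\Omega\eqdef X\setminus\big(\Cut(x)\cup\Cut(y)\big)
\]
is open and has full measure, and $g$ is smooth and not constant on it. Every $p\in X$ is a limit of points $p_n\in\Omega$ with $g(p_n)\to g(p)$. Since $w_j-g$ is continuous, these points satisfy
\begin{equation}\label{eq:approx}
w_j(p_n)\to w_j(p)\qquad\text{for all }j\le m,\ f\in\cO.
\end{equation}
Let
\[
\cE\eqdef\{e_1+e_2g:\ e_1,e_2\in C^1(X)\}.
\]
This linear space is stable under multiplication by $C^1(X)$, contains $u_j$ and $w_j$, and consists of functions of class $C^1$ on $\Omega$. We write $e\equiv\tilde e$ if $e-\tilde e$ agrees $\mu$-a.e.\ with an element of $\cE$.

\begin{lemma}\label{lm:grad}
Let $F=(F_1,\dots,F_m)$ and $f\in\cO$. Then $DR(f)\in\cE$ for every $R\in\cR(F)$. If $F_j(f)=0$, then for each fixed $p\in X$ one has at $f$
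\begin{equation}\label{eq:point}
D\big(u_j(p)\big)\equiv\lambda_j^{-1}\kap(p,\cdot)\,u_j,\qquad D\big(w_j(p)\big)\equiv\lambda_j^{-1}\kap(p,\cdot)\,w_j .
\end{equation}
\end{lemma}

\begin{proof}
Consider the analytic functions $\Phi$ on $\cO$ such that $D\Phi=e_1+e_2g$ with $e_1,e_2\colon\cO\to C^1(X)$ analytic. They form a ring, which contains the $F_j$ by Lemma~\ref{lm:dF}. This ring is stable under $\partial_i$, because $D(\partial_i\Phi)=\partial_i(D\Phi)+\varphi_iD\Phi$ and $\varphi_i$ is smooth. This proves the first claim.

For the second we omit $j$, and call a linear functional of $h$ \emph{tame} if it has the form $\int he\,d\mu_f$ with $e\in\cE$. Suppose that $(v,c_1,c_2)$ depends on $h$ through
\begin{equation}\label{eq:tame}
\cL_f(v,c_1,c_2)=\big(K(he\mu_f)+\ell_0(h)e_0,\ \ell_1(h),\ \ell_2(h)\big),
\end{equation}
where $e\in\cE$, $e_0\in C^1(X)$, the $\ell_i$ are tame, and the first components agree at every point. Since $\cL_f$ is invertible, any continuous linear functional of $(v,c_1,c_2)\in L^2(\mu)\times\R^2$ is the sum of a combination of the $\ell_i$ and of
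\[
\int\psi\,K(he\mu_f)\,d\mu_f=\int h\,e\,K(\psi\mu_f)\,d\mu_f
\]
for some $\psi\in L^2(\mu)$. It is therefore tame, because $K(\psi\mu_f)\in C^1(X)$. In particular $c_1$, $c_2$ and $K(v\mu_f)(p)$ are tame. Evaluating the first component of \eqref{eq:tame} at $p$, we conclude that
\[
\lambda v(p)-\int h\,\kap(p,\cdot)\,e\,d\mu_f\quad\text{is tame.}
\]
By \eqref{eq:deig}, the triple $(u',c',\lambda')$ solves \eqref{eq:tame} with $e=u$. This gives the first formula, and shows that $\int wu'\,d\mu_f$ is tame. Differentiating \eqref{eq:w} at a point where $F=0$, we obtain
\[
\cL_f(w',c_1',\lambda^2F')=\Big(K(hw\mu_f)+\lambda'(g-w),\ -\!\int hw\,d\mu_f,\ -\!\int(hwu+wu')\,d\mu_f\Big).
\]
This is \eqref{eq:tame} with $e=w$, and the second formula follows.
\end{proof}

We can now show that the equations $F_1=\dots=F_m=0$ have full codimension.

\begin{proposition}\label{prop:codim}
Let $f_0\in\cO$ be such that the sets $\{u_j\ne0\}$, $j\le m$, are dense in $X$. If $F_1(f_0)=\dots=F_m(f_0)=0$, then $F=(F_1,\dots,F_m)$ has a regular system of size $m$ at $f_0$.
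\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{lm:alt}, all $F_j$ vanish on a connected analytic submanifold $Y\ni f_0$, cut out by $r<m$ functions $R_a\in\cR(F)$ with independent differentials. If an analytic function $\Phi$ vanishes on $Y$, then at each point of $Y$ its differential is a combination of those of the $R_a$. By Lemma~\ref{lm:grad},
\begin{equation}\label{eq:conormal}
\Phi=0\text{ on }Y\quad\Longrightarrow\quad D\Phi\equiv0\text{ on }Y.
\end{equation}

\emph{Step 1: a linear relation.} The matrix $(\partial_iF_j)_{i\ge1,\,j\le m}$ has rank at most $r<m$ on $Y$. Take a minor of the largest size which does not vanish identically on $Y$, the empty minor being $1$. Border it by a new column $j_0$ and an arbitrary row $i$. The bordered determinant vanishes on $Y$. Expanding it along row $i$, we get $A_1,\dots,A_m\in\cR(F)$, independent of $i$, such that $\sum_jA_j\partial_iF_j=0$ on $Y$, and $A_{j_0}$ does not vanish identically on $Y$. For $s\ge1$ and $p,q\in X$ define the analytic functions of $f$
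\[
B_s(p,q)\eqdef\sum_{j=1}^mA_j\lambda_j^{-s}\big(u_j(p)w_j(q)+w_j(p)u_j(q)\big).
\]
The $\varphi_i$ have dense span, so Lemma~\ref{lm:dF} shows that for each $f\in Y$ one has $B_1(p,p)=0$ for $\mu$-a.e.\ $p$. This extends to all $p\in\Omega$ by continuity, and to all $p\in X$ by \eqref{eq:approx}.

\emph{Step 2: to a cut point and back.} We claim that if $B_s(p,p)=0$ on $Y$ for all $p\in X$, then the same holds for $B_{s+2}$. By \eqref{eq:point}, and since $D(A_j\lambda_j^{-s})\in\cE$, on $Y$ we have
\begin{equation}\label{eq:DB}
D\big(B_s(p,q)\big)\equiv\kap(p,\cdot)\,B_{s+1}(\cdot,q)+\kap(q,\cdot)\,B_{s+1}(p,\cdot)
\end{equation}
for all $s,p,q$. The right-hand side is continuous on $\Omega$. If it agrees $\mu$-a.e.\ with an element of $\cE$, it is therefore of class $C^1$ on $\Omega$. Note also that each $B_s(p,\cdot)=B_s(\cdot,p)$ belongs to $\cE$.

Let $q\in\Omega$, and choose $p$ by Lemma~\ref{lm:partner}, so that $\kap(p,\cdot)$ is not differentiable at $q$. Apply \eqref{eq:conormal} and \eqref{eq:DB} to $B_s(p,p)$. They show that $\kap(p,\cdot)B_{s+1}(p,\cdot)$ is $C^1$ near $q$. If the second factor were nonzero at $q$, we could divide by it and contradict the choice of $p$. Hence
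\[
B_{s+1}(p,q)=0\quad\text{on }Y.
\]
Apply \eqref{eq:conormal} and \eqref{eq:DB} to this new identity. They show that
\[
\kap(p,\cdot)\,B_{s+2}(\cdot,q)+\kap(q,\cdot)\,B_{s+2}(p,\cdot)
\]
is $C^1$ near $q$. So is the second summand, since $\kap(q,\cdot)$ is smooth near $q$. The same division argument gives $B_{s+2}(q,q)=0$ on $Y$. This holds for all $q\in\Omega$, and then for all $q\in X$ by \eqref{eq:approx}.

\emph{Step 3: conclusion.} By induction, on $Y$ we have
\[
\sum_{j=1}^m\big(\lambda_j^{-2}\big)^n\,A_j\lambda_j^{-1}u_j(p)w_j(p)=0\qquad\text{for all }n\ge0,\ p\in X.
\]
The numbers $\lambda_j^{-2}$ are distinct, so every term vanishes. Since $Y$ is connected and $A_{j_0}$ does not vanish identically on it, analyticity gives $u_{j_0}(p)w_{j_0}(p)=0$ on all of $Y$, in particular at $f_0$. By the hypothesis on $f_0$ and continuity, $w_{j_0}=0$ on $\Omega$, hence $\mu$-a.e. Then \eqref{eq:w} shows that $g$ is constant on $\Omega$, a contradiction.
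\end{proof}

\subsection{The embedding theorem}

\begin{theorem}\label{th:whitney}
Let $X$ be a closed Riemannian manifold of dimension $d$, and let $\mu$ be a measure with full support and bounded density. For almost every $f$ the operator $T_{\mu_f}$ has infinitely many positive eigenvalues, all simple, and
\begin{enumerate}[i)]
\item $M^{2d}_{\mu_f}\colon X\to\R^{2d}$ is an immersion;
\item $M^{2d+1}_{\mu_f}\colon X\to\R^{2d+1}$ is an embedding of class $C^{1,1}$.
\end{enumerate}
In particular, for every $m\ge2d+1$ there is $L\ge1$ such that
\begin{equation}\label{eq:bilip}
L^{-1}\dist(x,y)\le\big|M^m_{\mu_f}(x)-M^m_{\mu_f}(y)\big|\le L\,\dist(x,y)\qquad\text{for all }x,y\in X.
\end{equation}
\end{theorem}

\begin{proof}
The claim on the eigenvalues follows from Propositions~\ref{prop:infinite} and~\ref{prop:simple}, and the regularity from Lemma~\ref{lm:reg}. Thus it suffices to work in one $m$-simple ball $\cO$, for $m=2d$ and for $m=2d+1$.

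Let $m=2d$, and let $Z$ be the unit tangent bundle, of dimension $2d-1$. For $z=(x,\theta)\in Z$ put $F_j(f)(z)\eqdef\theta\cdot\nabla u_j(x)$. By Lemma~\ref{lm:reg}, $F_j\colon\cO\to\Lip(Z)$ is analytic. For almost every $f\in\cO$ the conclusions of Lemma~\ref{lm:null} and of Lemma~\ref{lm:nodal}, for all $j\le m$, hold. For such $f$, Proposition~\ref{prop:codim} shows that $F_1(f),\dots,F_m(f)$ have no common zero in $Z$. This is i).

Now let $m=2d+1$, $Z=X\times X$ and $F_j(f)(x,y)\eqdef u_j(x)-u_j(y)$. The same argument shows that for almost every $f$ there is no common zero with $x\ne y$. So $M^{2d+1}_{\mu_f}$ is injective, and it is an immersion by i). An injective $C^1$ immersion of a closed manifold is a bi-Lipschitz embedding.
\end{proof}

\section{Stability of the embedding}\label{sec:stability}

The stability theorems of \cite{KST,LM} give convergence in an integral sense, which does not preserve injectivity. We need convergence in the Lipschitz norm. In this section $X$ is a closed manifold and $\mu$ is an admissible probability measure for which $\lambda_1,\dots,\lambda_m$ are simple. Constants may depend on $X$, $\mu$ and $m$.

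\subsection{Stability under Kantorovich convergence}
For a probability measure $\tilde\mu$ set
\[
\Delta(\tilde\mu)\eqdef\sum_{j=1}^m\Big(\norm{K(u_j(\tilde\mu-\mu))}_{\Lip}+\Big|\int u_j\,d(\tilde\mu-\mu)\Big|+\Big|\int u_j^2\,d(\tilde\mu-\mu)\Big|\Big),
\]
where the $u_j$ are the eigenfunctions of $T_\mu$.

\begin{proposition}\label{prop:stab}
There are $\varepsilon,C>0$ with the following property. If $W_1(\tilde\mu,\mu)\le\varepsilon$, then the first $m$ positive eigenvalues of $T_{\tilde\mu}$ exist and are simple, and for a suitable choice of signs
\[
\norm{M^m_{\tilde\mu}-M^m_\mu}_{\Lip}\le C\Delta(\tilde\mu),\qquad\Delta(\tilde\mu)\le CW_1(\tilde\mu,\mu)^{1/2}.
\]
\end{proposition}

\begin{proof}
By Fubini's theorem, $\tilde\mu(\Cut(x))=0$ for $\vol$-a.e.\ $x$. For such $x$ and $v\in\Lip(X)$,
\begin{equation}\label{eq:gradK}
\nabla K\big(v(\tilde\mu-\mu)\big)(x)=\int\xi(x,y)v(y)\,d(\tilde\mu-\mu)(y).
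\end{equation}
Let $W\eqdef W_1(\tilde\mu,\mu)$ and take an optimal plan, with $y$ distributed as $\mu$ and $\tilde y$ as $\tilde\mu$. Where $\dist(y,\tilde y)\le r$ we have $|\xi(x,\tilde y)-\xi(x,y)|\le\omega_r(x,y)$, and the remaining pairs have mass at most $W/r$. By \eqref{eq:osc}, the norm of \eqref{eq:gradK} is at most $C\norm{v}_{\Lip}(r+W/r+W)$. We take $r=W^{1/2}$. The values of $K(v(\tilde\mu-\mu))$ and the integral $\int v\,d(\tilde\mu-\mu)$ are bounded by $C\norm{v}_{\Lip}W$. This proves the bound on $\Delta\eqdef\Delta(\tilde\mu)$, and also
\[
\norm{T_{\tilde\mu}-T_\mu}_{\Lip\to\Lip}\le CW^{1/2}.
\]

For small $W$ the first $m$ eigenvalues thus remain simple. Fix $j\le m$ and omit it. Let $\tilde\lambda$ be the perturbed eigenvalue and $\tilde\Pi$ its Riesz projection. Integrating over a fixed small circle around $\lambda$, we get
\[
\tilde\Pi u-u=\frac1{2\pi i}\oint(z-T_{\tilde\mu})^{-1}(T_{\tilde\mu}-T_\mu)u\,\frac{dz}{z-\lambda},\qquad(\tilde\lambda-\lambda)\tilde\Pi u=\tilde\Pi(T_{\tilde\mu}-T_\mu)u.
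\]
In the Lipschitz norm,
\[
T_{\tilde\mu}u=P_{\tilde\mu}K(u\mu)+O(\Delta)=\lambda P_{\tilde\mu}u+O(\Delta)=T_\mu u+O(\Delta).
\]
Hence $\tilde\Pi u=u+O(\Delta)$, $\tilde\lambda=\lambda+O(\Delta)$ and $\int(\tilde\Pi u)^2\,d\tilde\mu=1+O(\Delta)$. Normalizing $\tilde\Pi u$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:open}
On a closed manifold of dimension $d$, the probability measures for which $\lambda_1,\dots,\lambda_{2d+1}$ are simple and $M^{2d+1}$ is bi-Lipschitz contain a weakly open and dense set. The smooth positive probability densities in this set form an open and dense set in the $C^\infty$ topology.
\end{corollary}

\begin{proof}
Being bi-Lipschitz is an open condition in the Lipschitz norm. By Proposition~\ref{prop:stab}, the normalizations of the measures given by Theorem~\ref{th:whitney} are therefore interior points for the weak topology. By \eqref{eq:random} they are $C^\infty$-dense among smooth positive densities, and the latter are weakly dense among all probability measures.
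\end{proof}

\subsection{Random samples}
For spectral projections of kernel matrices the rate $n^{-1/2}$ goes back to \cite{KG}, and its derivation in the uniform norm from an empirical process bound to \cite{vLBB}. In the Lipschitz norm one has to deal with the jumps of $\xi$ across the cut locus, which are controlled by \eqref{eq:osc}.

\begin{theorem}\label{th:sample}
Let $\mu_n$ be the empirical measure of $n$ independent points with law $\mu$. There are $c,C>0$ such that for $1\le s\le c\sqrt n$, with probability at least $1-Ce^{-s^2}$ and for a suitable choice of signs,
\[
\norm{M^m_{\mu_n}-M^m_\mu}_{\Lip}\le\frac{Cs}{\sqrt n}.
\]
If $M^m_\mu$ satisfies \eqref{eq:bilip} with constant $L$, then $M^m_{\mu_n}$ satisfies it with constant $2L$ with probability at least $1-Ce^{-c'n}$, for some $c'>0$.
\end{theorem}

\begin{remark}
The rate cannot be improved. Since $\int M^m_{\mu_n}\,d\mu_n=0$, the error is at least $|\int M^m_\mu\,d\mu_n|$, which is of order $n^{-1/2}$ by the central limit theorem.
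\end{remark}

\begin{proof}
Moving one sample point changes $W_1(\mu_n,\mu)$ and $\Delta(\mu_n)$ by at most $C/n$, and $\mathbb E\,W_1(\mu_n,\mu)\to0$. By the bounded differences inequality and Proposition~\ref{prop:stab}, the first claim follows once we show that $\mathbb E\,\Delta(\mu_n)\le Cn^{-1/2}$. The second claim then follows by taking $s$ to be a small multiple of $\sqrt n$.

The integrals of $u_j$ and $u_j^2$, and the value of $K(u_j(\mu_n-\mu))$ at one fixed point, are estimated through their variances. By \eqref{eq:gradK} it remains to bound the expectation of $\sup_{G}|\int G\,d(\mu_n-\mu)|$ over the class of functions
\[
G_{x,\theta}(y)\eqdef\theta\cdot\xi(x,y)\,u_j(y),\qquad x\in X,\ \theta\in T_xX,\ |\theta|=1.
\]
For a class bounded by a constant $b$, the maximal inequality \cite[corollary~19.35]{vdV} bounds the outer expectation by
\[
Cn^{-1/2}\int_0^b\sqrt{1+\log N(t)}\,dt,
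\]
where $N(t)$ is the least number of brackets $\{G:G^-\le G\le G^+\}$ with $\norm{G^+-G^-}_{L^2(\mu)}\le t$ needed to cover the class.

The unit tangent bundle is covered by $Cr^{1-2d}$ balls of radius $r\le 1$. On the ball centered at $(x,\theta)$, our functions differ from $G_{x,\theta}$ pointwise by at most $C(r+\omega_r(x,\cdot))$. This bound has $L^2(\mu)$ norm at most $Cr^{1/2}$, by \eqref{eq:osc} and the boundedness of $\omega_r$. Thus $N(t)\le Ct^{2-4d}$, and the integral is finite.
\end{proof}

\subsection{Approximate distances}
Isomap applies MDS to shortest path distances in a neighborhood graph. These approximate $\dist$ uniformly when the sample is dense and the neighborhood radius is suitably small \cite{BSLT}. Guarantees for its output are known when $X$ is isometric to a convex Euclidean domain, see e.g.\ \cite{AJP}. For closed manifolds we obtain the following.

\begin{corollary}\label{cor:isomap}
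Suppose that $M^m_\mu$ satisfies \eqref{eq:bilip} with constant $L$. There are $\varepsilon,C>0$ with the following property. Let the empirical measure $\mu_n$ of $x_1,\dots,x_n$ satisfy $W_1(\mu_n,\mu)\le\varepsilon$, and let $(d_{ik})$ be a symmetric matrix with $|d_{ik}-\dist(x_i,x_k)|\le\eta\le\varepsilon$. Then the output $y_1,\dots,y_n\in\R^m$ of classical MDS applied to $(d_{ik})$ satisfies
\[
(2L)^{-1}\dist(x_i,x_k)-C\eta\le|y_i-y_k|\le2L\,\dist(x_i,x_k)+C\eta\qquad\text{for all }i,k.
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:stab}, $M^m_{\mu_n}$ satisfies \eqref{eq:bilip} with constant $2L$, and the first $m$ eigenvalues of $T_{\mu_n}$ are uniformly isolated and bounded away from zero. Give $\{1,\dots,n\}$ the uniform probability measure. Replacing $\dist(x_i,x_k)$ by $d_{ik}$ changes $T_{\mu_n}$ by a self-adjoint operator whose norm from $L^2$ to $L^\infty$ is $O(\eta)$. The first $m$ eigenvalues therefore move by $O(\eta)$, and so do the normalized eigenvectors in $L^2$, for suitable signs. Since $T_{\mu_n}$ is uniformly bounded from $L^2$ to $L^\infty$, the eigenvalue equation gives the same bound in $L^\infty$. Thus $\max_i|y_i-M^m_{\mu_n}(x_i)|\le C\eta$.
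\end{proof}

\section{Sharpness on sample spaces}\label{sec:examples}

\subsection{Thin tori}
The first example, familiar from Laplacian eigenmaps, shows that exceptional measures do exist.

\begin{proposition}\label{prop:torus}
For all $d\ge2$ and $m\ge1$ there is a flat $d$-dimensional torus on which $M^m_{\vol}$ depends on one coordinate only.
\end{proposition}

\begin{proof}
Take $\mathbb S^1\times(\varepsilon\mathbb S^1)^{d-1}$ with normalized volume. By \cite[section~6.2]{KST}, the nonzero eigenvalues and the corresponding eigenfunctions of a product are those of its factors. The first factor has infinitely many positive eigenvalues, and those of the other factors are $O(\varepsilon^2)$. So for small $\varepsilon$ the $m$ largest all come from the first factor.
\end{proof}

\subsection{Stable double points}

\begin{proposition}\label{prop:sharp}
For every $d\ge2$ there are a Riemannian metric on $\mathbb S^d$ and a nonempty weakly open set of probability measures $\mu$ for which $M^{2d}_\mu$ is not injective. In particular, this happens for a nonempty open set of smooth positive densities.
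\end{proposition}

\begin{proof}
Let $\tau$ be a diffeomorphism of $\mathbb S^{d-1}\subset\R^d$, isotopic to the identity and equal to it on some nonempty open set, such that the vectors $\tau(\theta)-\theta$ span $\R^d$. One obtains it from flows supported in $d$ small disjoint caps. If $a\cdot\theta+b\cdot\tau(\theta)$ is constant, then $a+b=0$ and the constant is zero, by restriction to that open set, and hence $a=b=0$. We can therefore choose $\theta_0,\dots,\theta_{2d}$ so that the points $(\theta_i,\tau(\theta_i))\in\R^{2d}$ are affinely independent.

Let $G$ be the round metric of $\mathbb S^{d-1}$. Equip $(0,2)\times\mathbb S^{d-1}$ with a smooth metric $dr^2+G_r$ such that
\[
G_r=r^2G\ \text{ for }r\le\varepsilon,\qquad G_r=(2-r)^2\tau^*G\ \text{ for }r\ge2-\varepsilon,
\]
and $G_r\ge\Lambda^2G$ for $2\varepsilon\le r\le2-2\varepsilon$. Adding poles $x$ at $r=0$ and $y$ at $r=2$ gives a smooth Riemannian sphere $X$. All meridians are minimizing geodesics from $x$ to $y$. The points $p_i\eqdef(1,\theta_i)$ are at distance $1$ from both poles and lie outside their cut loci. In the Euclidean coordinates at the poles,
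\[
\xi(x,p_i)=\theta_i,\qquad\xi(y,p_i)=\tau(\theta_i).
\]
Define $\Phi\colon X\to\R^{2d}$ by $\Phi_i\eqdef\kap(\cdot,p_i)-\kap(\cdot,p_0)$. The map
\[
(x',y')\mapsto\Phi(x')-\Phi(y')
\]
vanishes at $(x,y)$, and its differential there is invertible by affine independence. By the stability of the Brouwer degree, every continuous map $X\to\R^{2d}$ which is uniformly close enough to $\Phi$ has a double point.

For $\Lambda$ large one has $2-4\varepsilon\le\dist(p_i,p_k)\le2$ for $i\ne k$. Indeed, a curve between these points either leaves the band $2\varepsilon\le r\le2-2\varepsilon$ or is longer than $2$. Let $\mu_0$ be the uniform measure on the $p_i$. For small $\varepsilon$ their distances are close to those of a regular simplex, so $T_{\mu_0}$ is positive definite on the $2d$-dimensional space of functions with zero mean in $L^2(\mu_0)$. Thus $T_{\mu_0}$ has $2d$ positive eigenvalues and no other nonzero ones, and the functions $P_{\mu_0}\Phi_i$ form a basis of the sum of their eigenspaces.

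For $\mu$ weakly close to $\mu_0$, Lemma~\ref{lm:weak} shows that the Riesz projection $\Pi_\mu$ for the $2d$ largest eigenvalues is close to $\Pi_{\mu_0}$. The components of $\Pi_\mu P_{\mu_0}\Phi$ then form a basis of the span of $u_1,\dots,u_{2d}$, and this map is uniformly close to a translate of $\Phi$. It has a double point, and hence so does $M^{2d}_\mu$.
\end{proof}

\appendix

\section{Oscillation of minimizing geodesics}\label{sec:app}

We prove the estimate used in \eqref{eq:osc}. The behavior of integrals of $\xi$ across the cut locus has been studied in connection with Fr\'echet means, see e.g.\ \cite{HLW}. The argument below needs no information on the structure of the cut locus.

\begin{lemma}\label{lm:osc}
On a closed manifold, $\int_X\omega_r(x,y)\,d\vol(y)\le Cr$ for all $x\in X$ and $r>0$.
\end{lemma}

\begin{proof}
Since $\omega_r$ is bounded, we may assume that $r$ is small. Cover $X\times X$ by finitely many products $U\times V$ of coordinate balls, such that $\kap$ is semiconvex on slightly larger products. It suffices to bound the integral over $V$ for $x\in U$, and we may measure distances in coordinates.

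To a minimizing geodesic from $x$ to $y$ with initial velocity $\xi\in\Xi(x,y)$, associate the quadruple $(x,y,a,b)$, where $(a,b)\in\R^d\times\R^d$ is the corresponding subgradient of $\kap$ in coordinates. Any two quadruples satisfy
\begin{gather}
(a'-a)\cdot(x'-x)+(b'-b)\cdot(y'-y)\ge-C\big(|x'-x|^2+|y'-y|^2\big),\label{eq:mono}\\
|a'-a|+|\xi'-\xi|\le C\big(|y'-y|+|b'-b|\big).\label{eq:flow}
\end{gather}
The first inequality follows from semiconvexity. The second holds because $(x,\xi)$ is obtained from $(y,b)$ by the geodesic flow, which is smooth.

Fix $x\in U$, and let $b(y)$ be the coordinate gradient of $\kap(x,\cdot)$ at $y\notin\Cut(x)$. Let $\Lambda\ge1$ be a constant to be chosen, and let $E$ be the set of the $2d$ vectors of length $\Lambda r$ parallel to the coordinate axes. For almost every $y\in V$, neither $y$ nor any $y+e$, $e\in E$, lies in $\Cut(x)$. Fix such a $y$, and any quadruple $(x',y',a',b')$ with $|x'-x|\le r$ and $|y'-y|\le r$. Comparing it with the quadruple at $(x,y+e)$ by \eqref{eq:mono} and \eqref{eq:flow}, we get
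\[
\big(b'-b(y+e)\big)\cdot e\le C_0\big(\Lambda^2r^2+r\,|b'-b(y+e)|\big),
\]
with $C_0\ge1$ independent of $\Lambda$. Choose $e\in E$ with $(b'-b(y))\cdot e\ge\Lambda r|b'-b(y)|/\sqrt d$. Then
\[
\frac{\Lambda}{\sqrt d}\,|b'-b(y)|\le C_0\Lambda^2r+C_0|b'-b(y)|+(C_0+\Lambda)\,|b(y+e)-b(y)|.
\]
With $\Lambda\eqdef2C_0\sqrt d$ the second term on the right can be absorbed in the left-hand side. Using \eqref{eq:flow} once more, we obtain
\[
\omega_r(x,y)\le C\Big(r+\sum_{e\in E}|b(y+e)-b(y)|\Big).
\]
The functions $\kap(x,\cdot)$ are Lipschitz and semiconvex uniformly in $x$. Their distributional Hessians are therefore measures of uniformly bounded mass on a neighborhood of $\overline V$. Consequently $\int_V|b(y+e)-b(y)|\,dy\le C|e|$, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABK} H.~Adams, M.~Blumstein and L.~Kassab, Multidimensional scaling on metric measure spaces, \emph{Rocky Mountain J. Math.} 50 (2020), 397--413.

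\bibitem{ADLT} A.~Agrachev, N.~Da Ponte, A.~Lerario and M.~Testa, Flexibility of Laplace--Beltrami eigenfunctions under metric variation, arXiv:2611.03568.

\bibitem{AJP} E.~Arias-Castro, A.~Javanmard and B.~Pelletier, Perturbation bounds for Procrustes, classical scaling, and trilateration, with applications to manifold learning, \emph{J. Mach. Learn. Res.} 21 (2020), paper 15.

\bibitem{Bates} J.~Bates, The embedding dimension of Laplacian eigenfunction maps, \emph{Appl. Comput. Harmon. Anal.} 37 (2014), 516--530.

\bibitem{BSLT} M.~Bernstein, V.~de Silva, J.~C. Langford and J.~B. Tenenbaum, Graph approximations to geodesics on embedded manifolds, technical report, Stanford University, 2000.

\bibitem{Boardman} J.~M. Boardman, Singularities of differentiable maps, \emph{Publ. Math. IH\'ES} 33 (1967), 21--57.

\bibitem{FF} A.~Fathi and A.~Figalli, Optimal transportation on non-compact manifolds, \emph{Israel J. Math.} 175 (2010), 1--59.

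\bibitem{HLW} T.~Hotz, H.~Le and A.~T.~A. Wood, Central limit theorem for intrinsic Fr\'echet means in smooth compact Riemannian manifolds, arXiv:2210.17191.

\bibitem{HSY} B.~R. Hunt, T.~Sauer and J.~A. Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, \emph{Bull. Amer. Math. Soc.} 27 (1992), 217--238.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{KG} V.~Koltchinskii and E.~Gin\'e, Random matrix approximation of spectra of integral operators, \emph{Bernoulli} 6 (2000), 113--167.

\bibitem{KST} A.~Kroshnin, E.~Stepanov and D.~Trevisan, Infinite multidimensional scaling for metric measure spaces, \emph{ESAIM Control Optim. Calc. Var.} 28 (2022), paper 58.

\bibitem{LM} S.~Lim and F.~M\'emoli, Classical multidimensional scaling on metric measure spaces, arXiv:2201.09385.

\bibitem{vLBB} U.~von Luxburg, M.~Belkin and O.~Bousquet, Consistency of spectral clustering, \emph{Ann. Statist.} 36 (2008), 555--586.

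\bibitem{MS} T.~Ma and E.~Stepanov, On eigenvalues and eigenfunctions of the operators defining multidimensional scaling on some symmetric spaces, arXiv:2401.11571.

\bibitem{MOS} C.~Maria, S.~Oudot and E.~Solomon, Intrinsic topological transforms via the distance kernel embedding, arXiv:1912.02225.

\bibitem{Portegies} J.~W. Portegies, Embeddings of Riemannian manifolds with heat kernels and eigenfunctions, \emph{Comm. Pure Appl. Math.} 69 (2016), 478--518.

\bibitem{SYC} T.~Sauer, J.~A. Yorke and M.~Casdagli, Embedology, \emph{J. Stat. Phys.} 65 (1991), 579--616.

\bibitem{Takens} F.~Takens, Detecting strange attractors in turbulence, in \emph{Dynamical Systems and Turbulence, Warwick 1980}, Lecture Notes in Math. 898, Springer, 1981, 366--381.

\bibitem{TSL} J.~B. Tenenbaum, V.~de Silva and J.~C. Langford, A global geometric framework for nonlinear dimensionality reduction, \emph{Science} 290 (2000), 2319--2323.

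\bibitem{Uhlenbeck} K.~Uhlenbeck, Generic properties of eigenfunctions, \emph{Amer. J. Math.} 98 (1976), 1059--1078.

\bibitem{vdV} A.~W. van der Vaart, \emph{Asymptotic Statistics}, Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
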